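\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ue}{\underline e}
\newcommand{\dd}{\partial_z\partial_{\bar z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Harmonic maps for representations in Cayley components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an equivariant harmonic map from the hyperbolic plane for a surface group representation in a Cayley component. These components include the Hitchin components of all split groups and the maximal components of all Hermitian groups of tube type. We prove $e(f)\geq\ue(f)\geq1$, where $\ue(f)$ is a geometric mean attached to the Higgs field. If $e(f)=1$ at one point, then $f$ is a totally geodesic isometric embedding. For Hitchin representations we show that $\ue(f)$ increases strictly along the $\mathbb C^*$-flow. We also find the sharp monotonicity law for $e(f)$ along the flow of an arbitrary stable $SL(n,\mathbb C)$-Higgs bundle, and we disprove the conjecture that the Hitchin section maximizes the energy density in its Hitchin fiber.
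\end{abstract}
\maketitle

\section{Introduction}

We prove pointwise lower bounds for the energy density of equivariant harmonic maps in higher Teichm\"uller theory. Let $S$ be a closed oriented surface of genus at least $2$, let $g_0$ be a hyperbolic metric on it, and let $\Sigma$ be the underlying Riemann surface. A reductive representation $\rho$ of $\pi_1(S)$ into a simple Lie group has an equivariant harmonic map $f$ from $(\widetilde S,\widetilde g_0)$ to the symmetric space $X$ \cite{Co,Do}. Its energy density $e(f)=\frac12\|df\|^2$ descends to $S$.

Li \cite{Li} proved that $e(f)\geq1$ for Hitchin representations into $PSL(n,\mathbb R)$, with equality at a point only for the base $n$-Fuchsian representation. This extends work of Sampson \cite{Sa} and Dai--Li \cite{DL1}. Through the standard representations it also covers the split groups of types $B_n$, $C_n$ and $G_2$. Ma \cite{Ma} treated $SO_0(n,n)$, Li--Mochizuki \cite{LM} considered non-compact surfaces, and Sagman--To\v si\'c \cite{ST} treated Coxeter cyclic Higgs bundles for all simple groups.

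Hitchin components belong to the larger family of \emph{Cayley components}, which Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira \cite{BCGGO} construct from magical $\mathfrak{sl}_2$-triples. There are four classes:
\begin{enumerate}
\item the Hitchin components of split real groups;
\item the maximal components of Hermitian groups of tube type;
\item the exotic components of groups locally isomorphic to $SO(p,q)$, $1<p<q$;
\item components for the quaternionic real forms of $F_4,E_6,E_7,E_8$.
\end{enumerate}
The triple determines a totally geodesic plane in $X$, and we scale the metric so that this plane has curvature $-1$. The Higgs field determines a function $\ue(f)$ on $S$, defined in \eqref{lower}. For $PSL(n,\mathbb R)$ it is a weighted geometric mean of the squared norms of the subdiagonal entries, and it occurs as an intermediate quantity in Li's proof.

\begin{thm}\label{A}
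Suppose the Higgs bundle of $\rho$ on $\Sigma$ lies in a Cayley component, and let $f:(\widetilde S,\widetilde g_0)\to X$ be a $\rho$-equivariant harmonic map. Then
\[e(f)\geq\ue(f)\geq1.\]
If $\ue(f)=1$ at one point, in particular if $e(f)=1$ at one point, then $f$ is a totally geodesic isometric embedding. For a Hitchin representation this happens only when $\rho$ is the base Fuchsian representation of $g_0$.
\end{thm}

Since $e(f)g_0$ is the $(1,1)$-part of $f^*g_X$, we obtain

\begin{cor}
The energy satisfies $E(f)\geq-2\pi\chi(S)$. If $f$ is conformal, then $f^*g_X\geq g_0$. Equality in the first inequality, or at one point in the second, forces $f$ to be totally geodesic.
\end{cor}

\begin{rem}
A maximal representation into any other Hermitian group preserves a subdomain of tube type \cite{BIW}, so Theorem \ref{A} applies to it as well. Related estimates for conformal maps and maximal representations in rank two are in \cite{CTT,DL2}. Those in \cite{DL2} are quoted in \cite{Li} with the normalization of the principal triple, which differs from ours.
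\end{rem}

We follow Li in splitting the bundle orthogonally along a holomorphic filtration and applying a maximum principle to determinants. Outside class (1) the graded pieces are not line bundles, and the inequalities for the determinants no longer form a closed system. We close the system by adding the norm of the ``inverse'' of one block of the Higgs field.\\

Li proposed two conjectures extending her theorem. The first \cite[Conjecture 5.1]{Li} says that $e(f_t)$ increases with $t>0$, where $f_t$ is the harmonic map of $(E,t\phi)$. It holds in the cyclic cases of \cite{DL2,ST}. Hu \cite{Hu} recently proved it for $SL(2,\mathbb C)$ and disproved it for $SL(n,\mathbb C)$, $n\geq3$, by examples outside the Hitchin section. We prove that on the whole Hitchin section it holds for the lower bound $\ue$. This strengthens Li's theorem already for $PSL(n,\mathbb R)$.

\begin{thm}\label{B}
Let $(E,\phi)$ be in the Hitchin section of a split simple group, and not be the base Fuchsian point. Then at every point of $S$,
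\[e(f_t)\geq\ue(f_t)>\ue(f_s)>1\qquad\text{for all }t>s>0.\]
\end{thm}

The estimate behind Theorem \ref{B} also gives the correct form of the conjecture for general Higgs bundles.

\begin{thm}\label{C}
Let $G$ be a complex simple group with Coxeter number $h$, and let $(E,\phi)$ be a stable $G$-Higgs bundle. Then $t^{2(h-2)}e(f_t)$ is nondecreasing in $t$ at every point.
\end{thm}

\begin{rem}
For $SL(n,\mathbb C)$ we have $h=n$, and the case $n=2$ is Hu's inequality. His examples for $n\geq3$ satisfy $e(f_t)(p)\sim ct^{-2(n-2)}$ as $t\to\infty$, with $c>0$. So the exponent is optimal for every $n$.
\end{rem}

The second conjecture \cite[Conjecture 5.2]{Li} says that the Hitchin section has the largest energy density in its Hitchin fiber. It holds in rank two \cite{DT} and in $n$-Fuchsian fibers \cite{DL3}. We show that it fails in rank three, even up to a constant. The same example shows that the lower bound $1$ in Theorem \ref{A} cannot be replaced by the Fuchsian energy density with the same Hopf differential.

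\begin{thm}\label{D}
For every $\Sigma$ there is a point $p$ with the following property. For each $\delta>0$ some Hitchin representation into $PSL(3,\mathbb R)$ has a harmonic map $f$ with
\[e(f)(p)<\delta\,e(f')(p),\qquad e(f)(p)<\delta\,e(f'')(p).\]
Here $f'$ comes from a polystable Higgs bundle in the same Hitchin fiber, and $f''$ comes from the $3$-Fuchsian representation with the same Hopf differential as $f$.
\end{thm}

\subsection*{Organization of the paper}
Section \ref{pre} fixes conventions. Section \ref{cay} describes the Higgs bundles in Cayley components and derives a closed system of inequalities from the Hitchin equation. Theorem \ref{A} is proved in Section \ref{main}, Theorems \ref{B} and \ref{C} in Section \ref{flow}, and Theorem \ref{D} in Section \ref{fiber}. Section \ref{questions} lists what remains open.

\section{Preliminaries}\label{pre}

\subsection{Higgs bundles and harmonic maps}
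Let $G$ be a connected complex simple group with Lie algebra $\fg$ and maximal compact subgroup $U$. Let $(\cdot,\cdot)$ be a positive multiple of the Killing form, which we use to identify roots with vectors. Write $Y\mapsto-Y^*$ for the conjugation fixing the Lie algebra of $U$, and put $\langle Y,Z\rangle=(Y,Z^*)$. For Hermitian $\nu$, invariance gives
\begin{equation}\label{inv}
([Y,Y^*],\nu)=\langle[\nu,Y],Y\rangle .
\end{equation}

Let $K$ be the canonical bundle of $\Sigma$. Locally $g_0=2\hat g_0|dz|^2$. Put $\triangle=\hat g_0^{-1}\dd$, so that $\triangle\log\hat g_0=1$. We identify $1$-forms with their coefficients in the coframe $\hat g_0^{1/2}dz$, $\hat g_0^{1/2}d\bar z$, and write $\nabla',\nabla''$ for the two coefficients of a connection.

A $G$-Higgs bundle $(E,\phi)$ is a holomorphic $G$-bundle with a holomorphic section $\phi$ of $E(\fg)\otimes K$. A \emph{harmonic metric} is a reduction $H$ to $U$ whose Chern connection satisfies the Hitchin equation $F^\nabla+[\phi\wedge\phi^*]=0$. Harmonic metrics exist exactly on polystable Higgs bundles, and they correspond to harmonic maps equivariant for the holonomy of $\nabla+\phi+\phi^*$ \cite{Co,Do,Hi87,Si88}. If $(E,\phi)$ is stable, then $H$ is unique and the holonomy lies in no proper parabolic subgroup.

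Let $x$ be the semisimple element of the triple chosen in Section \ref{cay}. The metric on $X$ is scaled so that $f^*g_X=|x|^{-2}(\phi+\phi^*,\phi+\phi^*)$. Thus
\begin{equation}\label{energy}
e(f)=|\phi|^2/|x|^2 ,
\end{equation}
and the Hopf differential is $(\phi,\phi)/|x|^2$. The map $f$ is totally geodesic if $\nabla\phi=0$.

\subsection{Curvature of a line subbundle}
Let $V$ be a Hermitian holomorphic vector bundle with curvature $-M\hat g_0\,dz\wedge d\bar z$. If $V$ is associated to a Higgs bundle with its harmonic metric, then $M=[\phi,\phi^*]$. Give a smooth line subbundle $\ell\subset V$ the holomorphic structure obtained by projecting $\bar\partial$ orthogonally. For a local holomorphic frame $u$ of $\ell$, the Gauss equation reads
\begin{equation}\label{gauss}
\triangle\log|u|^2=\frac{\langle Mu,u\rangle+|(\nabla'u)^\perp|^2-|(\nabla''u)^\perp|^2}{|u|^2},
\end{equation}
where $\perp$ is the projection to $\ell^\perp$. The last term vanishes when $u$ is holomorphic in $V$.

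\section{Higgs bundles in Cayley components}\label{cay}

\subsection{Magical triples and the Cayley map}
We recall what we need from \cite{BCGGO}. Consider a triple $\{\eta,x,\eta^*\}$ with $x=x^*$, $[x,\eta]=-\eta$ and $[\eta^*,\eta]=x$. Under this triple, $\fg$ is a sum of irreducible modules; we say that a summand of dimension $2j+1$ has spin $j$. Define $\sigma$ to be $+1$ on the centralizer $\mathfrak c$ of the triple, and $(-1)^{j-k+1}$ on the vectors of $\ad x$-weight $k$ in spin $j>0$. The triple is \emph{magical} if $\sigma$ is a Lie algebra involution.

In that case all weights are integers, and we may assume that $\sigma$ commutes with $*$. The eigenspace decomposition $\fg=\fh\oplus\fm$ is the complexified Cartan decomposition of a real form $G^{\mathbb R}$, and $\mathfrak c\subset\fh$. A $G^{\mathbb R}$-Higgs bundle has structure group $G^\sigma$ and an $\fm$-valued Higgs field.

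Let $\fg=\bigoplus\fg_k$ be the grading by $\ad x$. Let $P$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$, and $L$ its Levi subgroup with Lie algebra $\fl=\fg_0$. The Cayley components form the image of the Cayley map \cite[Theorem B]{BCGGO}. By the definition of that map, their Higgs bundles have the following property, which is all that we use.
\begin{quote}
$(*)$ The bundle has a holomorphic reduction to $P\cap G^\sigma$. For each local coordinate $z$ this reduction has local holomorphic frames in which $\phi\in(\eta+\fg_{\geq0})\,dz$.
\end{quote}
For the principal triple, $G^{\mathbb R}$ is split and we get the Hitchin section \cite{Hi92}.

Choose simple roots taking the values $0$ and $1$ on $x$, and let $\alpha_1,\dots,\alpha_m$ be those with value $1$. Then $\fg_{\pm1}=\bigoplus_i\fu_{\pm i}$, where $\fu_{\pm i}$ is the irreducible $L$-module containing the root space of $\pm\alpha_i$. We have $[\fu_i,\fu_{-j}]=0$ for $i\neq j$, and $\fg_1$ generates $\fg_{\geq1}$. Write $\eta=\sum\eta_i$ with $\eta_i\in\fu_{-i}$. Each $\eta_i$ is nonzero because $[\fg_0,\eta]=\fg_{-1}$.

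Let $\fz$ be the space of Hermitian elements in the center of $\fl$, with the basis $\varpi_1,\dots,\varpi_m$ dual to $\alpha_1,\dots,\alpha_m$. Note that $x=\sum\varpi_i$.

\begin{lem}\label{class}
The roots can be numbered so that $\dim\fu_i=1$ for $i<m$ and $[\fu_m,\fu_m]=0$. Moreover, one of the following holds:
\[\text{(i) $\fl$ is abelian;}\qquad\text{(ii) }\fg_0\cap\fm=0;\qquad\text{(iii) }\fg_{-1}\cap\fm=\textstyle\bigoplus_i\mathbb C\eta_i.\]
\end{lem}

\begin{proof}
We use the classification of magical triples \cite[Theorem C and \S3]{BCGGO}. By the definition of $\sigma$, (ii) holds whenever all nonzero spins are odd.

(1) For a principal triple, $\fl$ is a Cartan subalgebra and every $\fu_i$ is a root space.

(2) In the tube type case, $m=1$ and $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$. So $\fu_1$ is abelian and the only nonzero spin is $1$.

(3) For $\mathfrak{so}(p,q)$, the Jordan type of $\eta$ is $(2p-1,1^{q-p+1})$, and $\alpha_1,\dots,\alpha_m$ are the first $p-1$ simple roots. The module $\fu_m$ is abelian, and the others are lines. The nonzero spins are $1,3,\dots,2p-3$, which make up $\mathfrak{so}(2p-1)$, together with copies of $p-1$. If $p$ is even we have (ii). If $p$ is odd, only the spins $1,3,\dots,2p-3$ contribute to $\fg_{-1}\cap\fm$, so this space has dimension $m$. Also $\fz\subset\fg_0\cap\mathfrak{so}(2p-1)\subset\fh$, so $\eta_i=-[\varpi_i,\eta]\in\fm$. This gives (iii).

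(4) In the exceptional cases $m=2$, and $\alpha_1$ is an end node joined only to $\alpha_2$, so $\dim\fu_1=1$. Deleting $\alpha_1$ leaves $C_3,A_5,D_6$ or $E_7$, and $\alpha_2$ has coefficient one in the highest root of this diagram. So $\fu_2$ is abelian, of dimension $d=6,9,15$ or $27$. The dimensions of $\fg_1,\dots,\fg_5$ are $d+1,d,d,1,1$, and $\fg_6=0$. Hence the nonzero spins are $1,3,5$.
\end{proof}

Put $r_i=|\eta_i|^2$ and $\xi_i=[\eta_i^*,\eta_i]/r_i$, so that $x=\sum r_i\xi_i$. For $i<m$ the algebra $\fl$ acts on $\fu_i$ by a character, and $\xi_i=\alpha_i\in\fz$. Since $x\in\fz$, also $\xi_m\in\fz$. By \eqref{inv}, $(\xi_i,\cdot)=\alpha_i$ on $\fz$. Hence the matrix $A_{ij}=(\xi_i,\xi_j)$ satisfies
\begin{equation}\label{matrix}
A_{ii}>0,\qquad A_{ij}=(\alpha_i,\alpha_j)\leq0\ \ (i\neq j),\qquad\sum_jA_{ij}r_j=1,\qquad\sum_ir_i=|x|^2 .
\end{equation}
For $v\in\fz$ write $v_i=(v,\varpi_i)$. Then $v=\sum v_i\xi_i$, $\alpha_i(v)=\sum_jA_{ij}v_j$ and $x_i=r_i$.

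\subsection{The orthogonal splitting}
Let $(E,\phi)$ satisfy $(*)$, and let $H$ be a harmonic metric compatible with the real form. The two reductions together give a smooth reduction to $U\cap L\cap G^\sigma$. This is the analogue of Li's orthogonal splitting. In its frames
\[\nabla=\nabla^L+\beta-\beta^*,\qquad\beta=\sum_{k\geq1}\beta_k,\qquad\phi=\sum_{k\geq-1}\phi_k .\]
Here $\beta_k$ is a $\fg_k$-valued $(0,1)$-form and $\phi_k\in\fg_k\cap\fm$. The connection $\nabla^L$ is the Chern connection of the holomorphic $L$-bundle $E_L$ obtained from the $P$-bundle.

By $(*)$, $\phi_{-1}=\Ad(l)\eta$ for some $l\in L\cap G^\sigma$. Write $l=k\exp Y$ with $k$ unitary and $Y$ Hermitian, and let $\lambda(l)$ be twice the orthogonal projection of $Y$ to $\fz$. If a character $\chi$ of $L$ has differential $(\zeta,\cdot)$, then $\log|\chi(l)|^2=(\lambda(l),\zeta)$. Such $\zeta$ span $\fz$, so $\lambda:L\to\fz$ is a homomorphism.

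The stabilizer of $\eta$ in $L$ is the centralizer of the triple. It is stable under $*$, and its Lie algebra is orthogonal to each $\xi_i$. Hence $\lambda$ vanishes on it, and the following are well defined:
\[v=\lambda(l):\Sigma\to\fz,\qquad\gamma_i=\Ad(l)\eta_i,\qquad\psi=\Ad(l)\eta_m^* .\]
The $\gamma_i$ are the components of $\phi_{-1}$. In the frames of $(*)$ we have $\psi=\eta_m^*\otimes\partial_z$, so $\psi$ is a nowhere vanishing holomorphic section of $E_L(\fu_m)\otimes K^{-1}$. It satisfies
\begin{equation}\label{inverse}
[\psi,\gamma_m]=r_m\xi_m .
\end{equation}
We define
\begin{equation}\label{lower}
\ue(f)=\exp\Big(-\frac{(x,v)}{|x|^2}\Big)=\exp\Big(-\frac{v_1+\dots+v_m}{|x|^2}\Big).
\end{equation}

\begin{lem}\label{KN}
We have $|\gamma_i|^2=r_ie^{-\alpha_i(v)}$ for $i<m$, and
\[|\gamma_m|^2\geq r_me^{-\alpha_m(v)},\qquad|\psi|^2\geq r_me^{\alpha_m(v)}.\]
At a point where one of these inequalities is an equality, so is the other.
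\end{lem}

\begin{proof}
This is the Kempf--Ness convexity argument. Write $l=k\exp(v/2+Y)$ with $Y$ Hermitian and orthogonal to $\fz$. For $i<m$, $Y$ acts trivially on $\fu_{-i}$. The function $s\mapsto|e^{s\ad Y}\eta_m|^2$ is a positive combination of exponentials. Its derivative at $0$ is $-2r_m(Y,\xi_m)=0$. So its value at $1$ is at least $r_m$, with equality exactly when $[Y,\eta_m]=0$. The same applies to $\eta_m^*$, and $[Y,\eta_m^*]=-[Y,\eta_m]^*$.
\end{proof}

For $PSL(n,\mathbb R)$ with the trace form, $r_i=i(n-i)/2$ and $\ue(f)=\prod_i(|\gamma_i|^2/r_i)^{12r_i/(n^3-n)}$.

\subsection{The Hitchin equation in the orthogonal splitting}
The $\fl$-component of the Hitchin equation says that $\nabla^L$ has curvature $-M\hat g_0\,dz\wedge d\bar z$, where
\begin{equation}\label{M}
M=\sum_{i=1}^m[\gamma_i,\gamma_i^*]+[\phi_0,\phi_0^*]+\sum_{k\geq1}\big([\phi_k,\phi_k^*]+[\beta_k,\beta_k^*]\big).
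\end{equation}
Let $l_0$ be the change from a holomorphic frame of $E_L$ as in $(*)$ to a unitary frame. Then $l=l_0\exp(\frac12\log\hat g_0\cdot x)$, so
\begin{equation}\label{local}
v=\lambda(l_0)+\log\hat g_0\cdot x .
\end{equation}
For a character $\chi$, $|\chi(l_0)|$ is the norm of a holomorphic frame of the associated line bundle. Therefore \eqref{gauss} gives $\triangle v_i=r_i+(M,\varpi_i)$. By \eqref{inv} this is
\begin{equation}\label{veq}
\triangle v_i=r_i-|\gamma_i|^2+s_i,\qquad s_i=\sum_{k\geq1}\big(\langle[\varpi_i,\phi_k],\phi_k\rangle+\langle[\varpi_i,\beta_k],\beta_k\rangle\big)\geq0 .
\end{equation}
Note that $\sum_is_i=\sum_{k\geq1}k(|\phi_k|^2+|\beta_k|^2)$.

To use \eqref{veq} for $i=m$ we would need an upper bound for $|\gamma_m|^2$, but Lemma \ref{KN} gives a lower bound. We therefore replace $v$ by the function $w:\Sigma\to\fz$ defined by
\[w_i=v_i\quad(i<m),\qquad\alpha_m(w)=\log(|\psi|^2/r_m).\]
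Lemma \ref{KN} and \eqref{matrix} give
\begin{equation}\label{vw}
w_m\geq v_m,\qquad\alpha_i(w)\leq\alpha_i(v)\quad(i<m).
\end{equation}

\begin{lem}\label{system}
For all $i$,
\begin{equation}\label{toda}
\triangle w_i\geq r_i\big(1-e^{-\alpha_i(w)}\big).
\end{equation}
Where equality holds for $i=m$, the derivative $(\nabla^L)'\psi$ is a multiple of $\psi$.
\end{lem}

\begin{proof}
For $i<m$, combine \eqref{veq}, Lemma \ref{KN} and \eqref{vw}. For $i=m$, consider the Hermitian element
\[\nu=\frac{[\psi,\psi^*]}{|\psi|^2}-\sum_{j<m}A_{mj}\varpi_j\in\fl .\]
We have $A_{mm}w_m=\log(|\psi|^2/r_m)-\sum_{j<m}A_{mj}v_j$. Apply \eqref{gauss} to $\psi$; the factor $K^{-1}$ contributes $1$. Since $1-\sum_{j<m}A_{mj}r_j=A_{mm}r_m$, we get
\begin{equation}\label{wm}
A_{mm}\triangle w_m=A_{mm}r_m+(M,\nu)+\frac{|((\nabla^L)'\psi)^\perp|^2}{|\psi|^2}.
\end{equation}
We estimate $(M,\nu)$ term by term, using \eqref{inv} and \eqref{M}.

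For $j<m$, $\ad\nu$ acts on $\fu_{\pm j}$ by the scalar $\pm(\xi_j,\nu)=\pm(A_{jm}-A_{mj})=0$. So $\gamma_j$ contributes nothing. For $Y\in\fu_{\pm m}$,
\[|\psi|^2\langle[\nu,Y],Y\rangle=|[\psi^*,Y]|^2-|[\psi,Y]|^2 .\]
Recall that $\fu_m$ and $\fu_{-m}$ are abelian. For $Y\in\fu_m$ the right side is therefore nonnegative. For $Y=\gamma_m$ it equals $-r_m^2A_{mm}$, by \eqref{inverse}.

Thus the self-adjoint derivation $\ad\nu$ is nonnegative on $\fg_1$, and hence on the algebra $\fg_{\geq1}$ that $\fg_1$ generates. So all terms of \eqref{M} with $k\geq1$ contribute nonnegatively.

Finally, $([\phi_0,\phi_0^*],\nu)=0$. This is clear in cases (i) and (ii) of Lemma \ref{class}. In case (iii), $\gamma_m=c\eta_m$ for a scalar $c$. Then $\psi=c^{-1}\eta_m^*$, so $\nu$ is central.

Altogether $(M,\nu)\geq-A_{mm}r_m^2/|\psi|^2=-A_{mm}r_me^{-\alpha_m(w)}$. Substitute this in \eqref{wm}.
\end{proof}

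\section{Proof of the main theorem}\label{main}

\begin{lem}\label{max}
We have $v_i\leq w_i\leq0$ for all $i$. If $w$ vanishes at one point, it vanishes identically.
\end{lem}

\begin{proof}
Let $B$ be the maximum of $w_i(p)/r_i$ over all $i$ and $p$, attained at $(i,p)$. By \eqref{matrix},
\[\alpha_i(w)(p)\geq B\sum_jA_{ij}r_j=B.\]
On the other hand $\triangle w_i(p)\leq0$, so \eqref{toda} gives $\alpha_i(w)(p)\leq0$. Hence $B\leq0$.

It follows that $\alpha_i(w)\geq A_{ii}w_i$ everywhere. So $\triangle w_i\geq r_i(1-e^{-A_{ii}w_i})\geq Cw_i$ for a constant $C>0$, and the strong maximum principle gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Step 1: The inequalities. By \eqref{energy}, Lemma \ref{KN} and the convexity of the exponential,
\[e(f)\geq\sum_i\frac{r_i}{|x|^2}e^{-\alpha_i(v)}\geq\exp\Big(-\sum_i\frac{r_i\alpha_i(v)}{|x|^2}\Big)=\ue(f).\]
Lemma \ref{max} gives $\ue(f)\geq1$.

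Step 2: If $\ue(f)(p)=1$, then $\gamma_m$ is parallel and $|\gamma_m|^2=r_m$. By Lemma \ref{max} we have $v(p)=w(p)=0$, and so $w\equiv0$. Thus $|\psi|^2\equiv r_m$ and equality holds in \eqref{toda}. Since $\psi$ is holomorphic of constant norm, Lemma \ref{system} gives $\nabla^L\psi=0$. Differentiating \eqref{inverse} yields $[\psi,\nabla^L\gamma_m]=0$.

The elements $\psi,\xi_m,\gamma_m$ span an $\mathfrak{sl}_2$, and $\xi_m$ acts on $\fu_{-m}$ by a negative scalar. So $\ad\psi$ is injective on $\fu_{-m}$, and $\nabla^L\gamma_m=0$. At $p$ the equality case of Lemma \ref{KN} gives $|\gamma_m|^2=r_m$. Hence this holds everywhere.

Step 3: The other components. For $i<m$, \eqref{vw} gives $|\gamma_i|^2\leq r_i$. By \eqref{veq} every $v_i$ is now subharmonic, hence constant. Therefore $|\gamma_i|^2=r_i$ and $s_i=0$ for all $i$. So $\beta=0$ and $\phi_k=0$ for $k\geq1$. For $i<m$, $\gamma_i$ is a holomorphic section of a line bundle and has constant norm, so it is parallel.

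The $\fg_{-1}$-component of the Hitchin equation now reads $[\phi_{-1},\phi_0^*]=0$. Thus $\phi_0^*\in\Ad(l)\mathfrak c\subset\fh$. Since $\phi_0^*\in\fm$, it vanishes.

So $\phi=\phi_{-1}$ is parallel and nilpotent, with $|\phi|^2=|x|^2$. This means that $f$ is totally geodesic and conformal with $e(f)\equiv1$. The only nilpotent point of the Hitchin section is the base Fuchsian point.
\end{proof}

\section{Monotonicity along the $\mathbb C^*$-flow}\label{flow}

In this section the triple is principal. So the $\alpha_i$ are all the simple roots, and $\varpi_i$ is a positive multiple of the $i$-th fundamental weight.

Let $(E,\phi)$ be any stable $G$-Higgs bundle, and let $H_t$ be the harmonic metric of $(E,t\phi)$. Fix $t>s>0$ and put $\tau=2\log(t/s)$. At each point there is an $H_s$-unitary frame in which $H_t=H_s(e^\mu\cdot,\cdot)$, with $\mu$ in the closed positive Weyl chamber. This defines a continuous function $\mu$ on $\Sigma$. The next lemma extends to all ranks, in integrated form, the rank two estimate of Hu \cite[Proposition 1.2]{Hu}.

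\begin{lem}\label{speed}
For all $i$ we have $\mu_i\leq\tau r_i$, where $\mu_i=(\mu,\varpi_i)$.
\end{lem}

\begin{proof}
Suppose that $B=\max_{i,p}\mu_i(p)/r_i>\tau$, and fix an index $i$ attaining the maximum. By \eqref{matrix}, the closed set $Z=\{\mu_i=Br_i\}$ lies in the open set $\Omega=\{\alpha_i(\mu)>\tau\}$.

Let $V$ be the bundle associated to an irreducible representation with highest weight $N\varpi_i$, $N>0$. Put $g=H_s^{-1}H_t\in\operatorname{End}V$. On $\Omega$ the largest eigenvalue $\Lambda=e^{N\mu_i}$ of $g$ is simple. So $\Lambda$ and its eigenline $\ell$ are smooth there. The two metrics give the same complement $\ell^\perp$, and hence the same holomorphic structure on $\ell$. For a holomorphic frame $u$ of $\ell$ set
\[a=(\nabla_s'u)^\perp/|u|_s,\qquad b=(\nabla''u)^\perp/|u|_s .\]
Since $\nabla'_t=g^{-1}\circ\nabla'_s\circ g$, we have $(\nabla'_tu)^\perp=\Lambda g^{-1}(\nabla'_su)^\perp$.

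Decompose $\phi$ into root spaces in the frame above. Then $|\phi_\alpha|_t^2=e^{\alpha(\mu)}|\phi_\alpha|_s^2$. For either metric, \eqref{inv} gives
\[\langle[\phi,\phi^*]u,u\rangle/|u|^2=N\sum_\alpha\alpha(\varpi_i)|\phi_\alpha|^2 .\]
Subtract \eqref{gauss} for $(s\phi,H_s)$ from \eqref{gauss} for $(t\phi,H_t)$. With all norms taken in $H_s$, the result is
\begin{align*}
N\triangle\mu_i={}&N\sum_{\alpha>0}\alpha(\varpi_i)\Big[(t^2e^{\alpha(\mu)}-s^2)|\phi_\alpha|^2+(s^2-t^2e^{-\alpha(\mu)})|\phi_{-\alpha}|^2\Big]\\
&+\langle(\Lambda g^{-1}-1)a,a\rangle+\langle(1-\Lambda^{-1}g)b,b\rangle .
\end{align*}
If $\alpha(\varpi_i)>0$, then $\alpha(\mu)\geq\alpha_i(\mu)>\tau$, so both coefficients in the bracket are positive. The operators $\Lambda g^{-1}-1$ and $1-\Lambda^{-1}g$ are positive definite on $\ell^\perp$.

Thus $\mu_i$ is subharmonic on $\Omega$. So $Z$ is open, and $Z=\Sigma$. Every term above then vanishes, which means that $\ell$ is preserved by $\nabla_s$, $\phi$ and $\phi^*$. The holonomy of $(E,s\phi)$ therefore fixes a highest weight line and lies in a proper parabolic subgroup. This contradicts stability.
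\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The highest root $\theta$ is a nonnegative combination of the $\varpi_i$. So Lemma \ref{speed} gives $\theta(\mu)\leq\tau\theta(x)=\tau(h-1)$. Every root satisfies $\alpha(\mu)\geq-\theta(\mu)$, and hence
\[t^2|\phi|_t^2\geq t^2e^{-\tau(h-1)}|\phi|_s^2=(t/s)^{-2(h-2)}s^2|\phi|_s^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(E,\phi)$ be given by differentials $q_j$ of degrees $d_j$. Then $(E,t\phi)$ is isomorphic to the point $(t^{d_j}q_j)$ of the Hitchin section, by a gauge transformation that preserves the Borel reduction in $(*)$. All these Higgs bundles are stable \cite{Hi92}. Let $v(t)$ be the function $v$ of $(E,t\phi)$.

The Borel reduction singles out a holomorphic highest weight line in the bundle $V$ above. Let $u$ be its local frame coming from $(*)$. Since $t\eta=\Ad(\exp(-\log t\cdot x))\eta$, formula \eqref{local} becomes
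\[v_i(t)=N^{-1}\log|u|_t^2+r_i(\log\hat g_0-2\log t).\]
We have $|u|_t^2\leq e^{N\mu_i}|u|_s^2$, so Lemma \ref{speed} gives
\[v_i(t)-v_i(s)\leq\mu_i-\tau r_i\leq0 .\]
Thus $\ue(f_t)$ is nondecreasing in $t$.

The Hitchin equation for $(t^{d_j}q_j)$ is real analytic in $t\in\mathbb R$ and in the metric. By stability, its linearization in the metric is invertible. The analytic implicit function theorem shows that $\ue(f_t)(p)$ is real analytic in $t\in\mathbb R$. By Theorem \ref{A}, it is greater than $1$ for $t>0$, while it equals $1$ at the base Fuchsian point $t=0$. So it is constant on no interval, and it is strictly increasing for $t>0$.
\end{proof}

\section{The Hitchin section is not maximal in its fiber}\label{fiber}

We prove Theorem \ref{D}. The idea is to choose a spectral curve with two components that do not meet near $p$. The harmonic metric then nearly splits there, and the rank two summand has a Higgs field that almost vanishes at $p$.

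In this section Higgs fields are identified with their coefficients of $dz$, so \eqref{gauss} holds with $\dd$ in place of $\triangle$. Ratios of energy densities are not affected. The letters $C,c$ denote positive absolute constants. We use Simpson's estimate (see \cite[Proposition 2.1]{Mo}):
\begin{quote}
$(**)$ If a Higgs field of rank at most $3$ on a unit disc has eigenvalues bounded by $B$, then its norm at the center, in any harmonic metric, is at most $C(1+B)$.
\end{quote}

\subsection{The Higgs bundles}
Choose a holomorphic $1$-form $\omega$ with a simple zero $p$, and a holomorphic quadratic differential $q$ with $q(p)\neq0$. Take a coordinate $\zeta$ centered at $p$ in which $\omega=\zeta\,d\zeta$. After scaling $q$, we have $q=k(\zeta)^2d\zeta^2$ with $\frac12\leq|k|\leq2$ on a disc $|\zeta|\leq R_0$. For $0<\varepsilon\leq\frac18$ and $t>0$ put
\[q'=t^2\omega^2+\varepsilon^2tq,\qquad q''=\tfrac13t^2\omega^2+\tfrac14\varepsilon^2tq .\]
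Let
\[E=K\oplus\mathcal O\oplus K^{-1},\qquad\phi=\begin{pmatrix}0&q_2&q_3\\1&0&q_2\\0&1&0\end{pmatrix}\]
be the point of the Hitchin section for which $\Phi=\phi+\frac t3\omega\,\mathrm{Id}$ has characteristic polynomial $(\lambda-t\omega)(\lambda^2-q')$. Let $H$ be its harmonic metric, which is also harmonic for $\Phi$, and let $f$ be its harmonic map.

For a quadratic differential $\varphi$, let $\mathcal F(\varphi)$ be the stable Higgs bundle $\big(K^{1/2}\oplus K^{-1/2},\big(\begin{smallmatrix}0&\varphi\\1&0\end{smallmatrix}\big)\big)$. Subtract $\frac t3\omega\,\mathrm{Id}$ from the Higgs field of $\mathcal F(q')\oplus(\mathcal O,t\omega)$. The result is a polystable $SL(3,\mathbb C)$-Higgs bundle in the fiber of $(E,\phi)$; let $f'$ be its harmonic map. Let $f''$ be the harmonic map of $\operatorname{Sym}^2\mathcal F(q'')$. Since $\tr\phi^2=8q''$, the maps $f$ and $f''$ have the same Hopf differential.

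Put $z=\sqrt t\,\zeta$, $R=R_0\sqrt t$ and $a=\varepsilon k$. We assume $R\geq3$. On $|z|\leq R$ we have
\[t\omega=z\,dz,\qquad q'=(z^2+a^2)dz^2,\qquad q''=(\tfrac13z^2+\tfrac14a^2)dz^2,\qquad\tfrac12\varepsilon\leq|a|\leq2\varepsilon .\]

The field $\Phi$ is symmetric for the antidiagonal pairing $Q$ on $E$. The metric is compatible with $Q$ \cite{Hi92}: there is an antilinear isometric involution $\kappa$ with $H(u,u')=Q(u,\kappa u')$. Consequently $\Phi^*=\kappa\Phi\kappa$.

\begin{lem}\label{frame}
On $|z|\leq R$ there is a holomorphic $Q$-orthonormal frame $u_1,u_2,u_3$ in which
\[\Phi=\begin{pmatrix}z&a&0\\a&-z&0\\0&0&z\end{pmatrix}.\]
\end{lem}

\begin{proof}
The section $u=dz$ of $K\subset E$ satisfies $Q(u,\Phi^ju)=0,0,1$ for $j=0,1,2$. The vector $a^{-1}(1,0,\sqrt{-1})$ satisfies the same identities for the displayed matrix and the standard pairing. The characteristic polynomials agree, so by Cayley--Hamilton the numbers $Q(u,\Phi^ju)$ agree for all $j$. On each side the Gram matrix of $u,\Phi u,\Phi^2u$ has determinant $-1$, so these vectors form a frame. Matching the two frames identifies both $Q$ and $\Phi$.
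\end{proof}

\subsection{Estimates at $p$}

\begin{lem}\label{small}
For each $\varepsilon$ and all sufficiently large $t$, we have $|\phi|\leq C\varepsilon$ at $z=0$.
\end{lem}

\begin{proof}
By $(**)$, $|\Phi|\leq C(1+|z|)$ for $|z|\leq R-1$.

Step 1: A differential inequality for $y=\log|u_3|^2$. We have $y\geq0$ because $Q(u_3,u_3)=1$. Since $\Phi u_3=zu_3$, equation \eqref{gauss} gives
\[\dd y\geq\frac{|\Phi^*u_3|^2-|\Phi u_3|^2}{|u_3|^2}=\frac{|(\Phi^*-\bar z)u_3|^2}{|u_3|^2}=\frac{|(\Phi-z)\kappa u_3|^2}{|u_3|^2}.\]
Write $\kappa u_3=|u_3|^2u_3+u'$, where $u'$ lies in $W=\operatorname{span}(u_1,u_2)$. From $H(\kappa u_3,u_3)=1$ we get $|u'|^2=|u_3|^2(e^{2y}-1)$. On $W$ the operator $\Phi-z$ has determinant $-a^2$ and norm at most $C(1+|z|)$. So its smallest singular value is at least $|a|^2/C(1+|z|)$. Therefore
\[\dd y\geq\frac{c\,\varepsilon^4y^2}{1+|z|^2}\qquad\text{on }|z|\leq R-1 .\]

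Step 2: A barrier of Keller--Osserman type. With this $c$, put
\[\varrho=\log(1+|z|^2),\qquad T=\log(1+(R-1)^2),\qquad Y=\frac{2T+6}{c\,\varepsilon^4(T-\varrho)^2}.\]
Both $\dd\varrho$ and $|\partial_z\varrho|^2$ are at most $(1+|z|^2)^{-1}$. Hence $\dd Y\leq c\,\varepsilon^4Y^2/(1+|z|^2)$. The function $Y$ tends to infinity on $|z|=R-1$, and $y-Y$ cannot have a positive interior maximum. So $y\leq Y$. As $t\to\infty$ we have $Y\to0$ uniformly on $|z|\leq1$. From now on $t$ is so large that $|u_3|^2\leq2$ there.

Step 3: Bounds for $u_1,u_2$. On $|z|=1$ the eigenvalues of $\Phi|_W$ are $\pm\chi$, where $\chi^2=z^2+a^2$ and $|\chi-z|\leq\frac1{16}$. The vectors
\[u_+=\cos\vartheta\,u_1+\sin\vartheta\,u_2,\qquad u_-=-\sin\vartheta\,u_1+\cos\vartheta\,u_2,\qquad\tan2\vartheta=a/z,\quad|\vartheta|\leq1,\]
are $Q$-unit eigenvectors for $\chi$ and $-\chi$, where $\vartheta$ is the branch near $0$. Let $\Pi_\pm,\Pi_3$ be the $Q$-orthogonal projections onto $u_\pm,u_3$. Their operator norms are $|u_\pm|^2$ and $|u_3|^2$. The formulas
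\[\Pi_-=\frac{(\Phi-\chi)(\Phi-z)}{2\chi(\chi+z)},\qquad\Pi_+=\mathrm{Id}-\Pi_--\Pi_3\]
show that $|u_\pm|\leq C$. Hence $|u_1|,|u_2|\leq C$ on $|z|=1$.

By \eqref{gauss}, $\dd\log|u_j|^2\geq-|\Phi|^2\geq-C$ on the unit disc. So $|u_1|,|u_2|\leq C$ at $z=0$ as well. At that point $\phi=\Phi=a\big(Q(\cdot,u_1)u_2+Q(\cdot,u_2)u_1\big)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\varphi$ be $q'$ or $q''$. Then $|\varphi|\geq\frac14$ on $|z|=1$ and $|\varphi|\leq C$ on $|z|\leq2$. The harmonic metric of $\mathcal F(\varphi)$ is diagonal. Let $\mathcal H$ be the squared norm of the entry $1$ of the Higgs field; the other entry has squared norm $|\varphi|^2/\mathcal H$. By $(**)$ both are at most $C$ on $|z|\leq1$. So $\mathcal H\geq c$ on $|z|=1$, and
\[\dd\log\mathcal H=2(\mathcal H-|\varphi|^2/\mathcal H)\leq C\qquad\text{on }|z|\leq1 .\]
The maximum principle gives $\mathcal H(0)\geq c$.

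So at $p$ the Higgs fields of $f'$ and $f''$ have squared norm at least $c$. By Lemma \ref{small}, for $t$ large,
\[e(f)(p)\leq C\varepsilon^2\min\{e(f')(p),\,e(f'')(p)\}.\]
Choose $\varepsilon$ with $C\varepsilon^2<\delta$.
\end{proof}

\section{Further questions}\label{questions}

Theorem \ref{B} concerns $\ue$, and Theorem \ref{C} carries a weight when $h>2$. We have not settled the following case of Li's first conjecture.

\begin{que}
Is $e(f_t)$ itself increasing in $t$ for every Higgs bundle in the Hitchin section?
\end{que}

Theorem \ref{D} is a pointwise statement, and the examples say nothing about the integrated form of the second conjecture.

\begin{que}
Does the Hitchin section maximize the total energy in each Hitchin fiber?
\end{que}

\end{document}
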